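\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cart}{\mathbin{\square}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\scw}{scw}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\barr}{bar}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adh}{adh}
\DeclareMathOperator{\Var}{Var}

\title{The barrier number is a lower bound on graph gonality}
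\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We introduce the barrier number of a graph and prove that it lies between the scramble number and the (divisorial) gonality. It can be as large as the square of the scramble number. We show that no lower bound on gonality that is monotone under topological minors can exceed this square.

The new bound gives the gonality of every Cartesian product of trees, cycles and complete graphs. In particular, the $n$-cube has gonality $2^{n-1}$, as conjectured by van Dobben de Bruyn and Gijswijt. The bound also applies to metric graphs and to stable gonality.

Finally, we answer a question of Cenek et al.\ by showing that screewidth is not a lower bound on gonality. Its square root is, and the exponent $1/2$ is optimal.
\end{abstract}

\section{Introduction and notation}
Place some chips on the vertices of a connected graph $G$. To \emph{fire} a set $U$ of vertices is to send one chip along each edge leaving $U$. This is allowed if no vertex runs into debt. The gonality $\gon(G)$ is the least number of chips that can be placed so that any prescribed vertex can be given a chip by repeated firing.

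Van Dobben de Bruyn and Gijswijt \cite{DG} proved that $\gon(G)$ is at least the treewidth $\tw(G)$. Harp, Jackson, Jensen and Speeter \cite{HJJS} strengthened this to $\gon(G)\geq\sn(G)\geq\tw(G)$, where $\sn(G)$ is the scramble number. To our knowledge this has remained the best bound of its kind (see for instance \cite{RL}). Two problems point beyond it. First, it was conjectured in \cite{DG} that the $n$-cube $Q_n$ has gonality $2^{n-1}$. Cenek et al.\ \cite{Uniform} verified this up to $n=5$ and showed that the scramble number is too small for every $n\geq 6$. Second, the screewidth $\scw(G)$ is at least $\sn(G)$, and it has been asked whether it is still a lower bound on gonality \cite{Scree,Platonic}.

Our main result is a stronger lower bound, the \emph{barrier number} $\barr(G)$. It satisfies
\[
\tw(G)\leq\sn(G)\leq\barr(G)\leq\gon(G),
\]
and for every $k$ there is a graph with $\sn(G)=k$ and $\barr(G)=k^2$. No larger gain is possible for a bound that, like treewidth and scramble number, is monotone under topological minors. We also settle both problems above, the first affirmatively and the second negatively.

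The rest of this section fixes terminology and defines the barrier number. Section~2 contains the proof of the main theorem. In Section~3 we give the graphs with a quadratic gain and compute the gonality of cubes, grids, tori and rook graphs in all dimensions. Section~4 carries the bound over to metric graphs and to other notions of gonality. In Section~5 we treat screewidth and prove that the quadratic gain is optimal.

\subsection{Graphs}
Graphs are finite, connected and loopless, and may have parallel edges. Let $G=(V,E)$ be a graph. For disjoint $U,W\subseteq V$, let $E(U,W)$ be the set of edges between $U$ and $W$, and put $\delta(U):=|E(U,V\setminus U)|$. The \emph{edge-connectivity} $\lambda(G)$ is the minimum of $\delta(U)$ over $\emptyset\neq U\subsetneq V$. We will use the standard inequality
\begin{equation}\label{posi}
\delta(A\setminus B)+\delta(B\setminus A)\leq\delta(A)+\delta(B)\qquad(A,B\subseteq V).
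\end{equation}

We call $G$ a \emph{topological minor} of $H$ if some subdivision of $G$ is a subgraph of $H$. A graph parameter $f$ is \emph{monotone} if $f(G)\leq f(H)$ whenever this is the case. Treewidth and scramble number are monotone \cite{HJJS}.

\subsection{Divisors}
A \emph{divisor} is a vector $D\in\Z^V$, and it is \emph{effective} if $D\geq0$. We write $D(U):=\sum_{u\in U}D(u)$ and $\deg(D):=D(V)$. Let $Q$ be the Laplacian of $G$, so that $(Qx)(v)=\sum_{uv\in E}(x(v)-x(u))$. Its kernel consists of the constant vectors. The divisors $D-Qx$ with $x\in\Z^V$ are \emph{equivalent} to $D$. A divisor has \emph{positive rank} if for each $v\in V$ it is equivalent to an effective divisor with $v$ in its support. The \emph{gonality} $\gon(G)$ is the least degree of such a divisor \cite{Baker}.

Firing $U$ turns $D$ into $D-Q\one_U$. For effective $D$, we call $U$ \emph{legal} if the result is effective. This means that $D(u)\geq|E(\{u\},V\setminus U)|$ for all $u\in U$. The following fact is well known.

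\begin{lemma}\label{legal}
Let $D$ be an effective divisor of positive rank and let $D(v)=0$. Then some nonempty set $U\subseteq V\setminus\{v\}$ is legal.
\end{lemma}
\begin{proof}
Let $D':=D-Qx$ be effective with $D'(v)\geq1$, and let $U$ be the set on which $x$ attains its maximum. For $u\in U$ we have $0\leq D'(u)\leq D(u)-|E(\{u\},V\setminus U)|$. Hence $U$ is legal and $v\notin U$.
\end{proof}

\subsection{Scrambles and barriers}
A \emph{clutch} is a nonempty collection $\cS$ of nonempty subsets of $V$, called \emph{eggs}. Let $e(\cS)$ be the minimum of $\delta(U)$ over the sets $U$ such that both $U$ and $V\setminus U$ contain an egg, with $e(\cS)=\infty$ if there is no such set. Let $h(\cS)$ be the least size of a vertex set that meets every egg. A \emph{scramble} is a clutch whose eggs induce connected subgraphs. The \emph{scramble number} $\sn(G)$ is the maximum of $\min\{h(\cS),e(\cS)\}$ over all scrambles \cite{HJJS}.

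We replace hitting sets by a more demanding notion, modelled on Dhar's burning algorithm \cite{Dhar}. A \emph{barrier} is a pair $(F,D)$, where $F\subseteq E$ and $D$ is an effective divisor. Its \emph{size} is $|F|+\deg(D)$. A set $W\subseteq V$ is \emph{closed} for $(F,D)$ if
\[
|E(\{u\},W)\setminus F|\leq D(u)\qquad\text{for all }u\in V\setminus W.
\]
The set $V$ is closed, and intersections of closed sets are closed. So every vertex $v$ lies in a smallest closed set, the \emph{burnt set} of $v$. It is the set consumed by a fire that starts at $v$, does not cross the edges of $F$, and overruns a vertex $u$ as soon as it reaches $u$ along more than $D(u)$ edges.

Two facts are immediate from the definition. If $W$ is closed, then $\delta(W)$ is at most the size of the barrier. Moreover, if $H$ is a subgraph of $G$, then $W\cap V(H)$ is closed for the restriction of the barrier to $H$.

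A barrier \emph{protects} $\cS$ if no vertex $v$ with $D(v)=0$ has a burnt set that contains an egg. For example, $(\emptyset,\one_V)$ protects every clutch. Let $p(\cS)$ be the least size of a barrier that protects $\cS$. The \emph{barrier number} of $G$ is
\begin{equation}
\barr(G):=\max\bigl\{\min\{p(\cS),e(\cS)\}\ \big|\ \cS\text{ is a clutch in }G\bigr\}.
\end{equation}

\section{Proof of the main theorem}
\begin{theorem}\label{main}
Every graph $G$ satisfies $\gon(G)\geq\barr(G)\geq\sn(G)$.
\end{theorem}

We need two lemmas. The first compares barriers with hitting sets. The second explains why barriers are allowed to contain edges.

\begin{lemma}\label{hit}
If $\cS$ is a scramble, then $p(\cS)\geq h(\cS)$.
\end{lemma}
\begin{proof}
Let $(F,D)$ protect $\cS$, and let $Z$ consist of $\supp(D)$ together with one end of each edge of $F$. Suppose that an egg $B$ is disjoint from $Z$. Then $G[B]$ is connected, carries no chips and has no edge in $F$. So the burnt set of any $v\in B$ contains $B$, a contradiction. Hence $h(\cS)\leq|Z|\leq|F|+\deg(D)$.
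\end{proof}

\begin{lemma}\label{three}
Let $D$ be an effective divisor, let $A$ be closed for $(\emptyset,D)$ and let $U$ be legal for $D$. Put $C:=V\setminus(A\cup U)$. Then at most $\deg(D)$ edges join two different sets among $U$, $A\setminus U$ and $C$.
\end{lemma}
\begin{proof}
Each such edge leaves $U$ or lies in $E(A,C)$. Since $U$ is legal, $\delta(U)\leq D(U)$. Since $A$ is closed, $|E(A,C)|\leq D(C)$. The sets $U$ and $C$ are disjoint, so the total is at most $\deg(D)$.
\end{proof}

As in \cite{DG,HJJS}, the theorem is proved by considering an extremal divisor in an equivalence class. Here we maximize the amount of firing, where those papers maximize the number of sets that are hit.

\begin{proof}[Proof of Theorem \ref{main}]
The second inequality follows from Lemma~\ref{hit}. For the first, let $D_0$ be an effective divisor of positive rank and degree $k$. Suppose that a clutch $\cS$ has $p(\cS)>k$ and $e(\cS)>k$. Call a vertex set \emph{small} if it contains no egg. If $\delta(U)\leq k$, then $U$ or $V\setminus U$ is small.

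Consider the vectors $x\in\Z^V$ such that $x\geq0$, the set $\supp(x)$ is small, and $D_0-Qx$ is effective. The zero vector is one of them. As $V$ is not small, each of them has a zero entry and is therefore determined by the effective divisor $D_0-Qx$. So there are finitely many, and we choose one with $\sum_v x(v)$ maximal. Put $D:=D_0-Qx$ and $A:=\supp(x)$. For $v\notin A$ we have
\[
D(v)=D_0(v)+\sum_{uv\in E}x(u)\geq|E(\{v\},A)|,
\]
so $A$ is closed for $(\emptyset,D)$.

The barrier $(\emptyset,D)$ has size $k$, so it does not protect $\cS$. Let $v$ be a vertex with $D(v)=0$ whose burnt set contains an egg. Lemma~\ref{legal} gives a nonempty legal set $U$ with $v\notin U$. The set $V\setminus U$ is closed and contains $v$, so it contains an egg. Since $\delta(U)\leq D(U)\leq k$, the set $U$ is small.

The divisor $D_0-Q(x+\one_U)$ is effective. By the choice of $x$, the support $A\cup U$ of $x+\one_U$ is therefore not small. Put $C:=V\setminus(A\cup U)$, and let $F$ be the set of edges joining two different sets among $U$, $A\setminus U$ and $C$. By Lemma~\ref{three} we have $\delta(C)\leq|F|\leq k$. Hence $C$ is small as well.

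Now $U$, $A\setminus U$ and $C$ are small sets that cover $V$, and each is closed for the barrier $(F,0)$. This barrier therefore protects $\cS$. Its size is at most $k$, which contradicts $p(\cS)>k$.
\end{proof}

\section{Examples}
We begin with graphs on which Theorem~\ref{main} is tight and the scramble number is far from tight.

\begin{example}[A quadratic gain]\label{gain}
Take a path with vertex set $B=\{b_1,\ldots,b_k\}$ and replace each edge by $k^2$ parallel edges. For each $i$, add vertices $w_{i1},\ldots,w_{ik}$, each joined to $b_i$ by $k$ parallel edges. Call the resulting graph $G$.

Let $\cS$ be a scramble with $e(\cS)>k$. If some $\{w_{ij}\}$ is an egg, then every egg contains $w_{ij}$, because $\delta(\{w_{ij}\})=k$. Otherwise $B$ meets every egg. Hence $\sn(G)\leq k$.

Now take the clutch $\{B\}$, for which $e(\{B\})=\infty$, and a barrier $(F,D)$ of size less than $k^2$. For some $i$, its restriction to the subgraph induced by $b_i,w_{i1},\ldots,w_{ik}$ has size less than $k$. Then $D(b_i)<k$, and some $w_{ij}$ has no chip and is incident with no edge of $F$. The burnt set $W$ of $w_{ij}$ contains $b_i$. As $\delta(W)<k^2$, it contains all of $B$. Hence $\barr(G)\geq k^2$.

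The divisor $k\one_B$ has positive rank, since we can fire $V\setminus\{w_{ij}\}$. So $\barr(G)=\gon(G)=k^2$. Corollary~\ref{limit} below shows that $\sn(G)=k$.
\end{example}

Our main application concerns Cartesian products. Recall that $H\cart Y$ has vertex set $V(H)\times V(Y)$. It consists of a copy $H_y$ of $H$ for each $y\in V(Y)$, called a \emph{layer}, and a copy of $Y$ for each vertex of $H$.

\begin{theorem}\label{product}
Let $G_1,\ldots,G_d$ be simple graphs with at least two vertices each, and let $G=G_1\cart\cdots\cart G_d$. Then
\[
\barr(G)\geq c\,|V(G)|,\qquad\text{where}\quad c:=\min_i\frac{\lambda(G_i)}{|V(G_i)|}.
\]
\end{theorem}

We will start a fire in a layer that carries few chips. This idea was used for products of two complete graphs by Speeter \cite{Speeter}, and for divisors with at most one chip per vertex by Dean, Everett and Morrison \cite{DEM}. For general divisors the fire need not consume its layer, and we only show that it consumes more than half of the graph. Note that $0<c<1$, and put
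\[
L:=\max\Bigl\{2,\frac1{1-c}\Bigr\},\qquad \varphi(\alpha):=\min\{1,\ L\alpha,\ L(1-\alpha)\}\quad(0\leq\alpha\leq1).
\]

\begin{lemma}\label{iso}
Let $H$ be the product of some (possibly none) of the graphs $G_i$, and let $A\subseteq V(H)$ have size $\alpha|V(H)|$. Then $\delta(A)\geq c\,|V(H)|\,\varphi(\alpha)$.
\end{lemma}
\begin{proof}
Put $\rho:=cL^2/(L-1)$. Consider a single factor with $n$ vertices and edge-connectivity $\lambda\geq cn$. We claim that each set $S$ of $s$ of its vertices satisfies
\begin{equation}\label{onefactor}
\delta(S)\geq\rho\,s(n-s)/n.
\end{equation}
We may assume that $1\leq s\leq n/2$. If $c\leq1/2$, then $\rho=4c$ and $\delta(S)\geq cn$, which gives \eqref{onefactor}. If $c>1/2$, then $\rho=L\leq n/(n-\lambda)$. The factor is simple and has minimum degree at least $\lambda$, so $\delta(S)\geq s(\lambda-s+1)$. The positive integers $\lambda-s+1$ and $n-\lambda$ have sum $n-s+1$, so their product is at least $n-s$. Hence $\delta(S)\geq s(n-s)/(n-\lambda)$, which again gives \eqref{onefactor}.

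Give $V(H)$ the uniform distribution. The Efron--Stein inequality \cite{ES} states that $\Var f\leq\sum_i\mathbb{E}\Var_i f$, where $\Var_i$ is the variance in the $i$th coordinate with the other coordinates fixed. Apply \eqref{onefactor} to every copy of every factor in $H$ and add up. This gives
\[
\frac{\delta(A)}{|V(H)|}\geq\rho\sum_i\mathbb{E}\Var_i\one_A\geq\rho\,\alpha(1-\alpha).
\]
Finally, $L^2\alpha(1-\alpha)/(L-1)\geq\varphi(\alpha)$. Indeed, the left side is concave, the two sides agree at $0$, $1/L$, $1-1/L$ and $1$, and $\varphi$ is affine between these points.
\end{proof}

The next lemma bounds the cost of stopping a fire that has consumed most of one layer. We write $t^+:=\max\{t,0\}$.

\begin{lemma}\label{spread}
Let $Y$ be a graph on $m\geq2$ vertices with $\lambda(Y)\geq cm$, and let $0\leq\eps<1/L$. Let $\alpha\in[0,1]^{V(Y)}$ have maximum at least $1-\eps$ and mean at most $1/2$. Define
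\[
t_y:=\frac1c\sum_{uy\in E(Y)}(\alpha_u-\alpha_y)^+,\qquad z_y:=\max\{L\eps,\ \varphi(\alpha_y)+t_y\}.
\]
Then $\sum_y z_y\geq m$.
\end{lemma}
\begin{proof}
Since $\varphi(1-\eps)=L\eps$, replacing every $\alpha_y$ by $\min\{\alpha_y,1-\eps\}$ increases no $z_y$. So we may assume that the maximum of $\alpha$ equals $1-\eps$ and is attained at $y_0$. Let $a\leq1/2$ be the minimum of $\alpha$, and put $\ell:=\lambda(Y)\geq cm$. By Menger's theorem, there are $\ell$ edge-disjoint paths from $y_0$ to a vertex where the minimum is attained. We distinguish two cases.

\medskip\noindent\emph{Case $a\geq\eps$.}\quad Summing along the paths gives $\sum_y t_y\geq\ell(1-\eps-a)/c\geq m(1-\eps-a)$. Let $g$ be the affine function with $g(a)=2a$ and $g(1-\eps)=2\eps$. It is nonincreasing, and $\varphi\geq g$ on $[a,1-\eps]$ because $\varphi$ is concave and $L\geq2$. The mean of $\alpha$ is at most $1/2\leq(a+1-\eps)/2$, so
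\[
\sum_y\varphi(\alpha_y)\geq m\,g\Bigl(\frac{a+1-\eps}{2}\Bigr)=m(a+\eps).
\]
Adding the two bounds gives $\sum_y z_y\geq m$.

\medskip\noindent\emph{Case $a<\eps$.}\quad Call $y$ \emph{cold} if $\alpha_y<\eps$. Direct the paths away from $y_0$ and stop each of them at its first cold vertex. Put $\beta_y:=\max\{\alpha_y,\eps\}$, and let $t'_y$ be the sum of $(\beta_u-\beta_y)^+/c$ over the path edges $uy$ directed into $y$. Then $\sum_y t'_y\geq\ell(1-2\eps)/c$.

If $y$ is not cold, then $\varphi(\alpha_y)\geq L\eps$ and $t_y\geq t'_y$. If $y$ is cold and is not the end of a path, then $t'_y=0$. In both situations $z_y\geq L\eps+t'_y$. If $y$ is the end of a path, then $\varphi(\alpha_y)=L\alpha_y$ and $t_y\geq t'_y+(\eps-\alpha_y)/c$. Hence $z_y\geq\kappa\eps+t'_y$, where $\kappa:=\min\{L,1/c\}$. There are at most $\ell$ ends, so
\begin{equation}\label{cold}
\sum_y z_y\geq mL\eps+\ell\Bigl(\frac{1-2\eps}{c}-(L-\kappa)\eps\Bigr).
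\end{equation}
If $c\leq1/2$, then $L=\kappa=2$, and the right side is at least $2m\eps+m(1-2\eps)=m$. If $c>1/2$, then $\kappa=1/c$ and $\eps<1/L=1-c$. The coefficient of $\ell$ in \eqref{cold} is then $(1-\eps)/c-L\eps>0$. Using $\ell\geq cm$, we find that the right side is at least $m(1-\eps)+mL\eps(1-c)=m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
We prove the following by induction on $j=0,\ldots,d$. For every barrier $(F,D)$ of size less than $c|V(X)|$ in $X:=G_1\cart\cdots\cart G_j$, there is a vertex $v$ with $D(v)=0$ whose burnt set has more than $|V(X)|/2$ vertices. The theorem then follows by taking as eggs all sets of more than $|V(G)|/2$ vertices, since this clutch has $e(\cS)=\infty$.

For $j=0$ the graph $X$ is a single vertex and the barrier has size $0$, so the statement holds. For $j\geq1$, write $X=H\cart Y$ with $Y=G_j$, and put $N:=|V(H)|$ and $m:=|V(Y)|$. Let $s_y$ be the size of the restriction of the barrier to the layer $H_y$. Choose $y_0$ with $s_{y_0}$ minimal and write $s_{y_0}=cNL\eps$. Since $\sum_y s_y<cNm$, we have $L\eps<1$.

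By induction, there is a vertex $v$ of $H_{y_0}$ with $D(v)=0$ whose burnt set for the restricted barrier has more than $N/2$ vertices. Let $W$ be the burnt set of $v$ in $X$, and put $\alpha_y:=|W\cap V(H_y)|/N$. The set $W\cap V(H_{y_0})$ is closed in $H_{y_0}$ and contains $v$, so $\alpha_{y_0}>1/2$. Lemma~\ref{iso} gives $cN\varphi(\alpha_{y_0})\leq s_{y_0}$, that is, $\varphi(\alpha_{y_0})\leq L\eps<1$. Hence $\alpha_{y_0}\geq1-\eps$.

Define $t_y$ and $z_y$ as in Lemma~\ref{spread}, and consider the edges between $V(H_y)\setminus W$ and $W$. By Lemma~\ref{iso}, at least $cN\varphi(\alpha_y)$ of them lie inside $H_y$. For each neighbour $u$ of $y$, at least $N(\alpha_u-\alpha_y)^+$ of them go to $H_u$. Let $f_y$ be the number of these edges that lie in $F$ but not inside $H_y$. Since $W$ is closed,
\[
s_y+f_y\geq cN\bigl(\varphi(\alpha_y)+t_y\bigr).
\]
Also $s_y\geq cNL\eps$, so $s_y+f_y\geq cNz_y$. No chip and no edge of $F$ is counted twice in $\sum_y(s_y+f_y)$, so this sum is less than $cNm$. Hence $\sum_y z_y<m$. By Lemma~\ref{spread} the mean of $\alpha$ exceeds $1/2$, as required.
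\end{proof}

Copying a divisor of positive rank on $H$ to every layer shows that $\gon(H\cart Y)\leq\gon(H)|V(Y)|$ \cite[Proposition~3]{AM}. Together with Theorems~\ref{main} and~\ref{product}, this gives the following.

\begin{corollary}\label{formula}
Let $G$ be as in Theorem~\ref{product}, and suppose that each factor satisfies $\gon(G_i)=\lambda(G_i)$, as trees, cycles and complete graphs do. Then
\[
\barr(G)=\gon(G)=\min_i\ \gon(G_i)\prod_{j\neq i}|V(G_j)|.
\]
\end{corollary}

\begin{example}[Cubes]
Taking $n$ factors $K_2$ gives $\gon(Q_n)=2^{n-1}$ for all $n\geq1$. This is the conjecture from \cite{DG}.
\end{example}

\begin{example}[Grids, tori and rook graphs]
Let $2\leq n_1\leq\cdots\leq n_d$. Write $P_n$, $C_n$ and $K_n$ for the path, the cycle and the complete graph on $n$ vertices. Then
\begin{align*}
\gon(P_{n_1}\cart\cdots\cart P_{n_d})&=n_1\cdots n_{d-1},\\
\gon(C_{n_1}\cart\cdots\cart C_{n_d})&=2n_1\cdots n_{d-1}\qquad(n_1\geq3),\\
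\gon(K_{n_1}\cart\cdots\cart K_{n_d})&=(n_1-1)n_2\cdots n_d.
\end{align*}
For $d=2$ these formulas are due to \cite{DG}, \cite{HJJS} and \cite{Speeter}, respectively. The last paper also treats some rook graphs with $d=3$ and leaves the general case open.
\end{example}

\section{Metric graphs and other notions of gonality}
The barrier number carries over to the other settings of \cite{DG} because it is monotone.

\begin{theorem}\label{monotone}
If $G$ is a topological minor of $H$, then $\barr(G)\leq\barr(H)$.
\end{theorem}
\begin{proof}
Regard $V(G)$ as a subset of $V(H)$, and let $P_g$ be the path in $H$ that represents the edge $g$ of $G$. A clutch $\cS$ in $G$ is also a clutch in $H$. The paths $P_g$ are edge-disjoint, so $\delta_G(U\cap V(G))\leq\delta_H(U)$ for all $U\subseteq V(H)$. Hence $e(\cS)$ is at least as large in $H$ as in $G$.

Let $(F,D)$ protect $\cS$ in $H$. Let $D'$ be the restriction of $D$ to $V(G)$. Let $F'$ consist of the edges $g$ for which $P_g$ has an edge in $F$ or an interior vertex in $\supp(D)$. The size of $(F',D')$ is at most that of $(F,D)$. Let $W$ be closed for $(F,D)$, and let $g=uv\notin F'$ with $u\in W$ and $v\notin W$. Following $P_g$ from $u$, we see that all its interior vertices lie in $W$. So the last edge of $P_g$ lies in $E(\{v\},W)\setminus F$. It follows that $W\cap V(G)$ is closed for $(F',D')$. Thus each burnt set in $G$ is contained in the corresponding burnt set in $H$, and $(F',D')$ protects $\cS$ in $G$.
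\end{proof}

We recall two facts from \cite{DG}. The gonality of a metric graph with underlying graph $G$ is at least $\gon(H)$ for some subdivision $H$ of $G$. Caporaso's gonality \cite{Caporaso} and the stable gonality \cite{CKK} of $G$ are each at least $\gon(H)$ for some $H$ obtained from $G$ by subdividing edges, adding leaves and adding parallel edges. In each case $G$ is a topological minor of $H$, so $\gon(H)\geq\barr(H)\geq\barr(G)$.

\begin{corollary}
The barrier number of $G$ is a lower bound on the gonality of every metric graph with underlying graph $G$, on Caporaso's gonality of $G$, and on the stable gonality of $G$.
\end{corollary}

For example, the $n$-cube has gonality at least $2^{n-1}$ for every choice of edge lengths.

\section{Screewidth and the limit of monotone bounds}
A \emph{tree-cut decomposition} of $G$ is a tree $T$ together with a partition of $V$ into possibly empty \emph{bags} $X_b$, one for each node $b$ of $T$. Each component of $T-b$ gives a \emph{branch} at $b$, the union of its bags. So the branches are the sides of the cuts of $G$ determined by the edges of $T$. Let $\adh(b)$ be the set of edges of $G$ that join two different branches at $b$. The \emph{width} of the decomposition is the maximum of $\delta(R)$ over all branches $R$ and of $|X_b|+|\adh(b)|$ over all nodes $b$. The \emph{screewidth} $\scw(G)$ is the least possible width. It satisfies $\scw(G)\geq\sn(G)$ and is invariant under subdivision \cite{Scree}.

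We first show that the proposed inequality $\scw(G)\leq\gon(G)$ is false.

\begin{theorem}\label{counter}
For every $m\geq2$ there is a graph $G$ with $\gon(G)\leq2m-1$ and $\scw(G)\geq m^2/4$.
\end{theorem}
\begin{proof}
Take $m$ disjoint paths on $m$ vertices and replace each edge by $m^2$ parallel edges. Call their vertex sets $B_1,\ldots,B_m$ and choose $x_i\in B_i$. Join each pair $x_i,x_j$ by an edge. Add a vertex $y$ and join it by one edge to each vertex of each $B_i\setminus\{x_i\}$.

Place one chip on each $x_i$ and $m-1$ chips on $y$. For each $i$, the set $V\setminus B_i$ is legal, and firing it leaves a chip on every vertex of $B_i$. So $\gon(G)\leq2m-1$.

Consider any tree-cut decomposition. If some $B_i$ meets two bags, then the width is at least $m^2$. Otherwise, weight each node by the number of sets $B_i$ in its bag, and let $b$ be a centroid of the weighted tree. Each branch at $b$ then contains at most $m/2$ of the sets $B_i$. Suppose that $X_b$ contains $r$ of them. Each of the $m-r$ vertices $x_i$ outside $X_b$ has at least $m/2-r$ neighbours $x_j$ in other branches. Hence
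\[
|X_b|+|\adh(b)|\geq rm+\frac{(m-r)(m/2-r)}{2}=\frac{m^2}{4}+\frac{rm}{4}+\frac{r^2}{2}\geq\frac{m^2}{4}.\qedhere
\]
\end{proof}

For $m\geq8$ these graphs have $\scw(G)>\gon(G)$. Simple examples are obtained by subdividing the parallel edges. The same chips still reach every original vertex, and on a subdivision this implies positive rank \cite{DG}.

The next theorem shows that the quadratic gap in Theorem~\ref{counter} is the worst possible.

\begin{theorem}\label{decomp}
Let $k=\sn(G)$. Then $G$ has a tree-cut decomposition in which $\delta(R)\leq k$ for every branch $R$ and $k|X_b|+|\adh(b)|\leq k^2$ for every node $b$. In particular, $\scw(G)\leq\sn(G)^2\leq\gon(G)^2$.
\end{theorem}

Call a set $A\subseteq V$ \emph{thin} if $\delta(A)\leq k$, and call a node $b$ \emph{light} if $k|X_b|+|\adh(b)|\leq k^2$. A family $\cA$ of thin sets is \emph{hereditary} if it contains $\emptyset$ and every thin subset of each of its members. An \emph{$\cA$-decomposition} is a tree-cut decomposition in which all branches are thin, and every node is light or is a leaf (a node of degree one) with its bag in $\cA$. A leaf with an empty bag is light, so we are looking for a $\{\emptyset\}$-decomposition.

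The first of the following two lemmas uses the shifting argument from duality theorems for width parameters \cite{AMNT,DO}. The weight $k$ on the vertices of a bag is what makes that argument work here.

\begin{lemma}\label{orient}
Let $\cA$ be inclusionwise maximal among the hereditary families for which there is no $\cA$-decomposition. Then $V\notin\cA$, and for every thin set $S$ we have $S\in\cA$ or $V\setminus S\in\cA$.
\end{lemma}
\begin{proof}
If $V\in\cA$, then two adjacent nodes with bags $V$ and $\emptyset$ form an $\cA$-decomposition. So $V\notin\cA$.

Suppose that $S$ is thin and that neither $S$ nor $V\setminus S$ is in $\cA$. Choose inclusionwise minimal thin sets $A_1\subseteq S$ and $A_2\subseteq V\setminus S$ that are not in $\cA$. Both are nonempty. The family $\cA\cup\{A_i\}$ is hereditary, so there is an $(\cA\cup\{A_i\})$-decomposition $T_i$. It has a unique leaf $l_i$ with bag $A_i$, and every other node is light or is a leaf with its bag in $\cA$.

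Choose $X$ with $A_1\subseteq X\subseteq V\setminus A_2$ and $\delta(X)$ minimal. Modify $T_1$ by giving $l_1$ the bag $X$ and removing $X$ from all other bags. For an edge of $T_1$, let $R$ be the side of its cut that is disjoint from $A_1$. This side becomes $R\setminus X$. Since $A_1\subseteq X\setminus R\subseteq V\setminus A_2$, we have $\delta(X\setminus R)\geq\delta(X)$. So \eqref{posi} gives $\delta(R\setminus X)\leq\delta(R)$. Hence $\delta$ increases on no branch. In particular, all branches remain thin, and a leaf whose bag was in $\cA$ still has its bag in $\cA$.

Let $b\neq l_1$ be a light node. If $X_b\cap X=\emptyset$, then its bag is unchanged. Moreover, $|\adh(b)|$ does not increase, because
\[
2|\adh(b)|=\sum_{R\text{ a branch at }b}\delta(R)-\delta(X_b).
\]
If $X_b\cap X\neq\emptyset$, then the bag loses at least one vertex. Every new edge of $\adh(b)$ leaves the branch that now contains $X$. This branch is thin, so there are at most $k$ new edges. In both cases $b$ remains light.

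Modify $T_2$ in the same way, with $V\setminus X$ in place of $X$. Now the bags of $T_1-l_1$ partition $V\setminus X$, and those of $T_2-l_2$ partition $X$. Delete $l_1$ and $l_2$ and join their neighbours by an edge. Every remaining node keeps its bag, its degree and its branches. We obtain an $\cA$-decomposition, a contradiction.
\end{proof}

\begin{lemma}\label{uncross}
Let $\cA$ be hereditary, let $A\in\cA$, and let $\cP\subseteq\cA$ be a family of pairwise disjoint sets. Then there is a family $\cP'\subseteq\cA$ of pairwise disjoint sets with union $A\cup\bigcup\cP$ such that
\[
\sum_{P\in\cP'}\delta(P)\leq\delta(A)+\sum_{P\in\cP,\ P\not\subseteq A}\delta(P).
\]
\end{lemma}
\begin{proof}
Let $\cP_0:=\{P\in\cP\mid P\not\subseteq A\}$. Among the sets $A\setminus\bigcup\cQ$ with $\cQ\subseteq\cP_0$, choose $A'$ with $\delta(A')$ minimal. Then $\delta(A')\leq\delta(A)$, and $A'$ contains every member of $\cP\setminus\cP_0$. For $P\in\cP_0$ we have $\delta(A'\setminus P)\geq\delta(A')$, so $\delta(P\setminus A')\leq\delta(P)$ by \eqref{posi}. The family $\cP':=\{A'\}\cup\{P\setminus A'\mid P\in\cP_0\}$ is as required.
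\end{proof}

\begin{proof}[Proof of Theorem \ref{decomp}]
Suppose that there is no $\{\emptyset\}$-decomposition, and choose $\cA$ as in Lemma~\ref{orient}. Let $\cS$ be the scramble of all connected vertex sets that are contained in no member of $\cA$. By that lemma, $V\in\cS$ and $e(\cS)>k$. As $\sn(G)=k$, some set $Z$ with $|Z|\leq k$ meets every egg. So the vertex set $C$ of each component of $G-Z$ is contained in some $A_C\in\cA$.

Repeated use of Lemma~\ref{uncross} gives a family $\cP\subseteq\cA$ of pairwise disjoint sets that covers $V\setminus Z$. Choose such a family with $\sum_{P\in\cP}\delta(P)$ minimal. A member disjoint from $Z$ can be replaced by its intersections with the sets $C$. These are thin, and the sum does not change. So we may assume that each member either meets $Z$ or is contained in some $C$.

Let $N_C$ be the union of the members contained in $C$. If $\delta(N_C)>k$, then these members contribute more than $\delta(A_C)$ to the sum, and Lemma~\ref{uncross} with $A=A_C$ gives a family with a smaller sum. Hence $N_C$ is thin. As $N_C\subseteq A_C$, we have $N_C\in\cA$.

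Suppose that $q$ members of $\cP$ meet $Z$. Form a star whose leaves have these $q$ members and the sets $N_C$ as bags. The centre $b$ receives the remaining vertices. These lie in $Z$, so $|X_b|\leq k-q$. No edge joins two different sets $N_C$, so $|\adh(b)|\leq qk$. Thus $b$ is light, and the star is an $\cA$-decomposition. This is a contradiction.
\end{proof}

We can now show that the gain in Example~\ref{gain} cannot be improved, not even by a constant factor.

\begin{corollary}\label{limit}
Every graph $G$ is a topological minor of a graph $H$ with $\gon(H)\leq\sn(G)^2$. Hence every monotone lower bound $f$ on gonality satisfies $f(G)\leq\sn(G)^2$. In particular, $\barr(G)\leq\sn(G)^2$.
\end{corollary}
\begin{proof}
Take the decomposition of Theorem~\ref{decomp}. For each edge of $G$, consider the path in $T$ between the bags of its ends. Subdivide the edge once for each interior node of this path, and put the new vertices into the corresponding bags, in order. Now every edge lies within a bag or joins adjacent bags. Give the original vertices weight $k$ and the new vertices weight $1$. The bag at $b$ has weight $k|X_b|+|\adh(b)|\leq k^2$. Add further vertices of weight $1$ until every bag has weight exactly $k^2$.

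Let $b$ and $b'$ be adjacent nodes. At most $k$ edges join their bags, and each subdivision vertex is incident with at most one of them. So no vertex is incident with more of these edges than its weight. The two bags have equal weight, so we can add edges between them until each vertex of either bag is incident with exactly as many as its weight. Do this for every edge of $T$, and then add edges inside each bag to make it connected. Call the result $H$.

Let $D_b$ be the divisor given by the weights on the bag at $b$ and by zero elsewhere. Firing all bags on the side of $b$ of the edge $bb'$ turns $D_b$ into $D_{b'}$. So the divisors $D_b$ are all equivalent. Their supports cover $V(H)$, and hence $\gon(H)\leq k^2$. For the remaining statements, note that $f(G)\leq f(H)\leq\gon(H)$ and use Theorems~\ref{main} and~\ref{monotone}.
\end{proof}

\begin{remark}
Corollary~\ref{limit} and Example~\ref{gain} show that the barrier number is optimal in the worst case. We do not claim that it is the largest monotone lower bound on every individual graph. Nor can a monotone bound determine gonality in general, since there are graphs with scramble number $2$ and arbitrarily large gonality \cite{HJJS}. Theorems~\ref{counter} and~\ref{decomp} place the best constant $\gamma$ in $\scw(G)\leq\gamma\gon(G)^2$ between $1/16$ and $1$ (for graphs of large gonality); we have not determined its asymptotic value.
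\end{remark}

\end{document}
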